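# The $L_1$ Marcinkiewicz–Zygmund Inequality with Best Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\ldots,X_n$ be independent integrable random variables with mean zero. We determine the largest constant $c$ for which
$$
\mathbb E\Big|\sum_{j=1}^nX_j\Big|\ge c\,\mathbb E\Big(\sum_{j=1}^nX_j^2\Big)^{1/2}
$$
always holds. The answer is $c=2-\sqrt2$. It is approached, but never attained, by the difference of two independent copies of a very lopsided two-valued variable. The classical symmetrization argument gives $1/(2\sqrt2)$, and the optimal constant was previously known for symmetric summands, where it is Szarek's $1/\sqrt2$.

## 1. Introduction

### 1.1. Background

Let $X_1,\ldots,X_n$ be independent integrable random variables with mean zero, and write
$$
S=\sum_{j=1}^nX_j,\qquad V=\sum_{j=1}^nX_j^2 .
$$
Marcinkiewicz and Zygmund [MZ37, MZ38] showed that for $p\ge1$ the moments $\mathbb E|S|^p$ and $\mathbb E V^{p/2}$ are comparable, with constants depending only on $p$. At the endpoint $p=1$, their inequality reads
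$$
c\,\mathbb E\sqrt V\le\mathbb E|S|\le C\,\mathbb E\sqrt V. \tag{1}
$$
Independence is essential here, since the lower bound fails for general martingale differences.

For symmetric summands, conditioning on $|X_1|,\ldots,|X_n|$ turns (1) into Khinchin's inequality. The best lower constant is then $1/\sqrt2$, by a theorem of Szarek [Sza76]; see [Haa81, LO94, TT26] for other proofs. Ferger [Fer14] gave the optimal Marcinkiewicz–Zygmund constants in the symmetric case. For estimates without symmetry, see also Ren and Liang [RL01].

For general summands, symmetrization yields (1) with $c=1/(2\sqrt2)$ and $C=2$. The value $C=2$ cannot be lowered. Indeed, for centered Bernoulli variables with parameter $q\le1/n$, one has $\mathbb E|S|=2nq(1-q)^n$ and $\mathbb E\sqrt V\le q(n+\sqrt n)$, and one lets $q\to0$ and then $n\to\infty$. What remains is the lower constant, that is, the sharp form of Szarek's inequality without symmetry. To our knowledge, it has not been determined before.

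A related line of work compares $\mathbb E|S|$ with deterministic expressions in truncated moments. Klass [Kla80] did so for identically distributed summands, with asymptotically optimal constants. Johnson and Schechtman [JS89] obtained equivalences of this kind, up to constants, in rearrangement invariant spaces. We use such an expression as an intermediate quantity.

Our method comes from the recent work of Xie [Xie26], who found the best stability constant in Szarek's inequality, improving on Fang and Wang [FW26]. Xie applies Haagerup's Fourier bound for as long as it suffices. When it does not, the largest coefficient must stand apart from the rest. Its factor in the Fourier integral is then kept separate, the other factors are weighted by their own total mass, and the resulting integrals are folded by periodicity. We adapt this scheme to asymmetric summands and obtain the optimal constant in (1).

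### 1.2. Main Results

**Theorem 1.** *For every $n\ge1$ and all independent integrable real random variables $X_1,\ldots,X_n$ with mean zero,*
$$
\mathbb E\Big|\sum_{j=1}^nX_j\Big|\ge(2-\sqrt2)\,\mathbb E\Big(\sum_{j=1}^nX_j^2\Big)^{1/2}. \tag{2}
$$
*The constant is optimal for each $n\ge2$, and equality holds only if all $X_j$ vanish almost surely. Inequality (2) also holds for random vectors in a separable Hilbert space, with norms in place of absolute values.*

Every centered law is a mixture of centered laws on at most two points, so it is enough to consider two-valued summands. For these we prove a stronger bound. Here $x_+=\max\{x,0\}$.

**Theorem 2.** *Let $n\ge2$, and let $X_1,\ldots,X_n$ be independent random variables with mean zero, each taking exactly two values. Let $s>0$ satisfy $\sum_j\mathbb E\min\{X_j^2,s^2\}=s^2$. Then*
$$
\frac{\mathbb E|S|}{2-\sqrt2}>s+\sum_{j=1}^n\mathbb E(|X_j|-s)_+\ge\mathbb E\sqrt V. \tag{3}
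$$

Such an $s$ exists because $\sum_j\mathbb E\min\{X_j^2/s^2,1\}$ is continuous in $s$, equals $n$ for small $s$, and tends to zero as $s\to\infty$.

Here is the plan of the proof. Near the extremal configuration, almost all the variance comes from rare large values, so the variances are not suitable weights for Haagerup's argument. We use the truncated variances $\mathbb E\min\{X_j^2/s^2,1\}$ instead. If none exceeds $1/2$, a version of Haagerup's bound for biased variables gives (3) term by term.

Otherwise one summand dominates. The moduli of the characteristic functions no longer suffice, since for a single lopsided summand they recover only about half of $\mathbb E|S|$. We then keep the dominant factor separate and give it weight $1/2$. The other summands satisfy an improved estimate because their total mass is small. Combined with $\mathbb E|S|\ge\mathbb E|X_1|$, this improvement is exactly what (3) requires. The Gaussian comparison of [Xie26] is not needed.

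For $1<p<2$ we do not determine the best constant for general $n$, but we do find it for two summands. For $0\le\delta<1$, put
$$
B_p(\delta)=2^{-p/2}\left[(1+\delta^2)^{p/2}+\frac{1-\delta^2}{2}\Big((1+\delta)^{p-2}+(1-\delta)^{p-2}\Big)\right].
$$

**Theorem 3.** *Let $1\le p<2$ and $B_p=\sup_{0\le\delta<1}B_p(\delta)$. For independent real $X,Y\in L_p$ with mean zero,*
$$
\mathbb E(X^2+Y^2)^{p/2}\le B_p\,\mathbb E|X+Y|^p,
$$
*and $B_p$ is optimal. Moreover, $B_p>2^{1-p/2}$.*

By Haagerup's theorem [Haa81], $2^{1-p/2}$ is the optimal constant for any number of symmetric summands when $1\le p\le p_0=1.847\ldots$. Thus asymmetry strictly worsens the constant throughout that range.

### 1.3. Organization of Proofs

Section 2 opens with the statements of Lemmas 1 and 2, from which we deduce Theorem 2 and then Theorem 1. Lemma 1 is proved in Section 2.1 and Lemma 2 in Section 2.2. Section 2.3 contains the proof of Theorem 3.

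## 2. Proofs

If $X$ has mean zero and takes exactly two values, let $q\in(0,1/2]$ be the smaller of the two probabilities, and set
$$
m=\tfrac12\mathbb E|X|,\qquad b=\mathbb E\min\{X^2,1\},\qquad g=\mathbb E\min\{X^2,|X|\}.
$$
We write $q_j,m_j,b_j,g_j$ for the corresponding parameters of $X_j$.

**Lemma 1.** *Let $X_1,\ldots,X_n$ be independent two-valued random variables with mean zero. If $0<\lambda_j\le1/2$ and $\sum_j\lambda_j=1$, then*
$$
\mathbb E|S|\ge\sum_{j=1}^n\frac{m_j}{\sqrt{1+\pi\big(\frac1{2\lambda_j}-1\big)q_j(1-q_j)}}. \tag{4}
$$

**Lemma 2.** *Let $X$ be a two-valued random variable with mean zero and $b<1$. Then*
$$
g\le(1+\sqrt b)\,m. \tag{5}
$$
*If, in addition, $r>0$ and $b\le r^2\le1/2$, then*
$$
\frac{m}{\sqrt{1+\pi\big(\frac{r^2}{b}-1\big)q(1-q)}}>\frac g{1+r}. \tag{6}
$$

*Proof of Theorem 2.* By scaling, we may assume $s=1$. Then $\sum_jb_j=1$. Each $b_j$ is positive and $n\ge2$, so each $b_j$ is less than $1$. The identity $\min\{x^2,1\}+(|x|-1)_+=\min\{x^2,|x|\}$ shows that the middle term of (3) equals $\sum_jg_j$.

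The triangle inequality gives
$$
\sqrt V\le\Big(\sum_j\min\{X_j^2,1\}\Big)^{1/2}+\sum_j(|X_j|-1)_+ .
$$
By Jensen's inequality, the first term on the right has expectation at most $1$. This proves the second inequality in (3).

Since $(2-\sqrt2)^{-1}=1+1/\sqrt2$, it remains to show that
$$
\sum_{j=1}^ng_j<\Big(1+\frac1{\sqrt2}\Big)\mathbb E|S|. \tag{7}
$$
Relabel the summands so that $b_1=\max_jb_j$.

*Case 1.* Assume $b_1\le1/2$. Apply Lemma 1 with $\lambda_j=b_j$. By (6) with $r=1/\sqrt2$, the $j$th term of (4) exceeds $g_j/(1+1/\sqrt2)$. Summing over $j$ gives (7).

*Case 2.* Assume $b_1>1/2$, and put $r=\sqrt{1-b_1}$. Then $0<r<1/\sqrt2<\sqrt{b_1}$ and $\sum_{j\ge2}b_j=r^2$. Choose
$$
\lambda_1=\frac12,\qquad\lambda_j=\frac{b_j}{2r^2}\quad(j\ge2).
$$
These weights lie in $(0,1/2]$ and sum to one. The first term of (4) equals $m_1$, and (6) applies to each of the others. Hence
$$
\mathbb E|S|\ge m_1+\frac1{1+r}\sum_{j=2}^ng_j .
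$$
Together with (5) for $X_1$, this gives
$$
\begin{aligned}
\sum_{j=1}^ng_j&\le(1+\sqrt{b_1})\,m_1+(1+r)\big(\mathbb E|S|-m_1\big)\\
&=(1+r)\,\mathbb E|S|+(\sqrt{b_1}-r)\,m_1 .
\end{aligned}
$$
Conditioning on $X_1$ and using Jensen's inequality, we have $2m_1=\mathbb E|X_1|\le\mathbb E|S|$. Since $\sqrt{b_1}>r$, it follows that
$$
\sum_{j=1}^ng_j\le\Big(1+\frac{\sqrt{b_1}+r}2\Big)\mathbb E|S|.
$$
Finally, $b_1+r^2=1$ and $\sqrt{b_1}\ne r$ imply $\sqrt{b_1}+r<\sqrt2$. This proves (7). $\square$

*Proof of Theorem 1.* We use the classical two-point decomposition of a centered law; see, for example, [Pin09]. For $x<0<y$, let $\mu_{x,y}$ be the centered law on $\{x,y\}$. It gives mass $y/(y-x)$ to $x$ and mass $-x/(y-x)$ to $y$. If $\mu$ is a centered law other than the point mass $\mathbf 1_0$ at zero, and $M=\int x_+\,\mu(dx)$, then
$$
\mu=\mu(\{0\})\,\mathbf 1_0+\frac1M\iint_{x<0<y}(y-x)\,\mu_{x,y}\;\mu(dx)\,\mu(dy). \tag{8}
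$$
To verify this, compare the restrictions of both sides to the two open half-lines.

Both sides of (2) are integrals of nonnegative functions against the product of the laws of the $X_j$. By (8) and Tonelli's theorem, it suffices to prove (2) when each $X_j$ is either zero or two-valued. Discard the zero summands. If none remains, both sides vanish. If one remains, (2) is strict because $2-\sqrt2<1$. If at least two remain, (2) is strict by Theorem 2.

Integrating over the mixture proves (2). Both sides are finite, so the inequality is strict unless every $X_j$ vanishes almost surely.

For optimality, let $0\le\delta<1$, and let $\xi,\xi'$ be independent with
$$
\mathbb P(\xi=1+\delta)=\frac{1-\delta}2,\qquad\mathbb P(\xi=-1+\delta)=\frac{1+\delta}2. \tag{9}
$$
These variables have mean zero. For $1\le p<2$, we have $\mathbb E|\xi-\xi'|^p=2^{p-1}(1-\delta^2)$ and
$$
\mathbb E(\xi^2+\xi'^2)^{p/2}=2^{p/2}\left[\frac{(1-\delta)^2(1+\delta)^p+(1+\delta)^2(1-\delta)^p}4+\frac{1-\delta^2}2(1+\delta^2)^{p/2}\right].
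$$
Therefore
$$
\mathbb E(\xi^2+\xi'^2)^{p/2}=B_p(\delta)\,\mathbb E|\xi-\xi'|^p. \tag{10}
$$
At $p=1$,
$$
B_1(\delta)=\frac{1+\sqrt{1+\delta^2}}{\sqrt2}\longrightarrow1+\frac1{\sqrt2}\qquad\text{as }\delta\to1.
$$
Taking $X_1=\xi$, $X_2=-\xi'$ and $X_j=0$ for $j\ge3$ shows that the constant in (2) is optimal.

Now suppose that the $X_j$ take values in $\mathbb R^d$, and let $G$ be an independent standard Gaussian vector. Apply (2) to the variables $\langle X_j,G\rangle$ conditionally on $G$, and then average over $G$. For fixed vectors $x,x_1,\ldots,x_n$, we have $\mathbb E|\langle x,G\rangle|=\sqrt{2/\pi}\,\|x\|$, and the convexity of the Euclidean norm gives
$$
\mathbb E\Big(\sum_j\langle x_j,G\rangle^2\Big)^{1/2}\ge\sqrt{\frac2\pi}\Big(\sum_j\|x_j\|^2\Big)^{1/2}.
$$
This proves the vector inequality in $\mathbb R^d$. The case of a separable Hilbert space follows by taking finite-dimensional projections and using dominated convergence. $\square$

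### 2.1. Haagerup's bound for biased variables

This section proves Lemma 1. The first step is Haagerup's [Haa81]. Let $f_j$ be the characteristic function of $X_j$. From $|x|=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}\,dt$, we get
$$
\mathbb E|S|=\frac2\pi\int_0^\infty\Big(1-\operatorname{Re}\prod_jf_j(t)\Big)\frac{dt}{t^2}.
$$
The weighted arithmetic–geometric mean inequality gives $\prod_j|f_j|\le\sum_j\lambda_j|f_j|^{1/\lambda_j}$. Hence
$$
\mathbb E|S|\ge\sum_{j=1}^n\lambda_j\cdot\frac2\pi\int_0^\infty\frac{1-|f_j(t)|^{1/\lambda_j}}{t^2}\,dt.
$$
It is therefore enough to prove that, for a centered two-valued $X$ with characteristic function $f$ and every real $N\ge2$,
$$
J:=\frac2\pi\int_0^\infty\frac{1-|f(t)|^N}{t^2}\,dt\ge\frac{Nm}{\sqrt{1+\frac\pi2(N-2)q(1-q)}}. \tag{11}
$$

Let $a$ be the distance between the two values of $X$, and put $\theta=4q(1-q)\in(0,1]$. Then
$$
m=\frac{a\theta}4,\qquad|f(t)|^2=1-\theta\sin^2\frac{at}2.
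$$
Substitute $x=at/2$. The numerator in (11) becomes an even $\pi$-periodic function of $x$. As in [Xie26, Section 2.1], we fold the integral onto $[0,\pi/2]$ using $\sum_{k\in\mathbb Z}(x+k\pi)^{-2}=\sin^{-2}x$, and then integrate by parts:
$$
\begin{aligned}
J&=\frac a\pi\int_0^{\pi/2}\frac{1-(1-\theta\sin^2x)^{N/2}}{\sin^2x}\,dx\\
&=Nm\cdot\frac4\pi\int_0^{\pi/2}\cos^2x\,(1-\theta\sin^2x)^{N/2-1}\,dx.
\end{aligned}
$$
The boundary terms vanish because $\cot(\pi/2)=0$ and the numerator is $O(x^2)$ at zero.

Another application of the arithmetic–geometric mean inequality gives
$$
1-\theta\sin^2x=(1-\theta)+\theta\cos^2x\ge\cos^{2\theta}x.
$$
Put $y=\theta(N/2-1)=2(N-2)q(1-q)\ge0$. Since the exponent $N/2-1$ is nonnegative,
$$
\frac J{Nm}\ge\frac4\pi\int_0^{\pi/2}\cos^{2y+2}x\,dx=\frac2{\sqrt\pi}\,\frac{\Gamma(y+3/2)}{\Gamma(y+2)}. \tag{12}
$$

We estimate the last quotient by an argument of Watson [Wat59]. For $z>0$, Gauss's summation formula gives
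$$
\frac{\Gamma(z+1)^2}{\Gamma(z+1/2)^2}=z\;{}_2F_1\big(-\tfrac12,-\tfrac12;z;1\big)=z+\sum_{k=1}^\infty\frac{\big((-1/2)_k\big)^2}{k!\,(z+1)_{k-1}},
$$
where $(\cdot)_k$ is the rising factorial. The last series is decreasing in $z$ and equals $4/\pi-1$ at $z=1$. Taking $z=y+1$, we obtain
$$
\frac{\Gamma(y+2)^2}{\Gamma(y+3/2)^2}\le y+\frac4\pi.
$$
Thus the right-hand side of (12) is at least $(1+\pi y/4)^{-1/2}$. This is (11), and Lemma 1 follows. $\square$

### 2.2. The estimate for a single summand

We turn to Lemma 2. After changing the sign of $X$ if necessary, we may assume that $X=w$ with probability $q$ and $X=-u$ with probability $1-q$, where $0<u\le w$. The mean is zero, so $m=qw=(1-q)u$. The assumption $b<1$ forces $u<1$. With $v=\min\{w,1\}\ge u$, we have
$$
g=qwv+(1-q)u^2=m(u+v),\qquad b=qv^2+(1-q)u^2\ge u^2.
$$
Since $u\le\sqrt b$ and $v\le1$, this proves (5). It also shows that (6) is equivalent to
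$$
Q:=(u+v)^2+\pi\Big(\frac{r^2}b-1\Big)q(1-q)(u+v)^2<(1+r)^2. \tag{13}
$$

Suppose first that $w\le1$. Then $v=w$ and
$$
b=\mathbb E X^2=uw=q(1-q)(u+w)^2.
$$
From $(1-u)(1-w)\ge0$, we get $u+w\le1+b$. Hence
$$
Q\le(1+b)^2+\pi(r^2-b).
$$
The right-hand side is convex in $b$, so on $[0,r^2]$ it is at most the larger of $1+\pi r^2$ and $(1+r^2)^2$. Both are less than $(1+r)^2$, because $(\pi-1)r<2$ and $0<r<1$.

Suppose next that $w>1$. Then $v=1$ and $b-u^2=q(1-u^2)>0$. In particular, $u<r$. We have
$$
\Big(\frac{r^2}b-1\Big)(b-u^2)=r^2+u^2-b-\frac{r^2u^2}b\le(r-u)^2.
$$
Substituting $q=(b-u^2)/(1-u^2)$ in $Q$ and using $1-q\le1$, we find
$$
Q\le(1+u)^2+\pi\,\frac{1+u}{1-u}\,(r-u)^2.
$$
Since $(1+r)^2-(1+u)^2=(r-u)(2+r+u)$, inequality (13) will follow from
$$
\pi\,\frac{(1+u)(r-u)}{1-u}<2+r+u. \tag{14}
$$
Now $r-u\le(1-u)\big(r-(1-r)u\big)$, the difference of the two sides being $(1-r)u^2$. As $r<3/4$, it follows that
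$$
\frac{(1+u)(r-u)}{1-u}\le(1+u)\big(r-(1-r)u\big)\le r+(2r-1)u\le r+\frac u2.
$$
Finally, $u<r\le1/\sqrt2$ gives
$$
\pi\Big(r+\frac u2\Big)-r-u\le\Big(\frac{3\pi}2-2\Big)r\le\frac1{\sqrt2}\Big(\frac{3\pi}2-2\Big)<2,
$$
because $3\pi/2<4.8<2+2\sqrt2$. This proves (14) and completes the proof of Lemma 2. $\square$

### 2.3. Two summands and other exponents

*Proof of Theorem 3.* By (8), we may assume that each of $X$ and $Y$ takes at most two values. Each is then distributed as a real multiple of a variable of the form (9). Let $X',Y'$ be independent copies of $X,Y$. By (10),
$$
\mathbb E(X^2+X'^2)^{p/2}\le B_p\,\mathbb E|X-X'|^p, \tag{15}
$$
and the same holds for $Y$.

Let $f$ and $h$ be the characteristic functions of $X$ and $-Y$. We have $|x|^p=\kappa_p\int_0^\infty(1-\cos tx)\,t^{-p-1}\,dt$ for some $\kappa_p>0$, and
$$
1-\operatorname{Re}(f\bar h)=\tfrac12(1-|f|^2)+\tfrac12(1-|h|^2)+\tfrac12|f-h|^2.
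$$
These give the classical identity behind the energy distance (see [SR13]):
$$
\mathbb E|X+Y|^p=\tfrac12\mathbb E|X-X'|^p+\tfrac12\mathbb E|Y-Y'|^p+D, \tag{16}
$$
where
$$
D=\frac{\kappa_p}2\int_0^\infty\frac{|f(t)-h(t)|^2}{t^{p+1}}\,dt\ge0.
$$

Let $G,G_1,G_2$ be standard Gaussian variables, independent of each other and of $X,Y$, and put $\gamma=\mathbb E|G|^p$. For real $x,y$, we have $\mathbb E|xG_1+yG_2|^p=\gamma(x^2+y^2)^{p/2}$. Applying (16) to $XG_1$ and $YG_2$ and dividing by $\gamma$, we obtain
$$
\mathbb E(X^2+Y^2)^{p/2}=\tfrac12\mathbb E(X^2+X'^2)^{p/2}+\tfrac12\mathbb E(Y^2+Y'^2)^{p/2}+\widetilde D,
$$
where
$$
\widetilde D=\frac{\kappa_p}{2\gamma}\int_0^\infty\frac{\big|\mathbb E\,(f-h)(tG)\big|^2}{t^{p+1}}\,dt.
$$
Jensen's inequality and the change of variables $t\mapsto t/|G|$ give $\widetilde D\le D$. Since $B_p\ge B_p(0)=2^{1-p/2}>1$, the desired inequality follows from (15) and (16).

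Optimality follows from (10). Finally, as $\delta\to0$,
$$
B_p(\delta)=2^{1-p/2}\Big(1+\frac{(2-p)^2}4\,\delta^2+O(\delta^4)\Big),
$$
so $B_p>2^{1-p/2}$. $\square$

## References

[FW26] X. Fang and T. Wang, *A two-regime Khintchine inequality and an improved bound on the degree-1 Fourier weight for linear threshold functions*, arXiv:2608.27908.

[Fer14] D. Ferger, *Optimal constants in the Marcinkiewicz–Zygmund inequalities*, Statist. Probab. Lett. 84 (2014), 96–101.

[Haa81] U. Haagerup, *The best constants in the Khintchine inequality*, Studia Math. 70 (1981), 231–283.

[JS89] W. B. Johnson and G. Schechtman, *Sums of independent random variables in rearrangement invariant function spaces*, Ann. Probab. 17 (1989), 789–808.

[Kla80] M. J. Klass, *Precision bounds for the relative error in the approximation of $E|S_n|$ and extensions*, Ann. Probab. 8 (1980), 350–367.

[LO94] R. Latała and K. Oleszkiewicz, *On the best constant in the Khinchin–Kahane inequality*, Studia Math. 109 (1994), 101–104.

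[MZ37] J. Marcinkiewicz and A. Zygmund, *Sur les fonctions indépendantes*, Fund. Math. 29 (1937), 60–90.

[MZ38] J. Marcinkiewicz and A. Zygmund, *Quelques théorèmes sur les fonctions indépendantes*, Studia Math. 7 (1938), 104–120.

[Pin09] I. Pinelis, *Optimal two-value zero-mean disintegration of zero-mean random variables*, Electron. J. Probab. 14 (2009), 663–727.

[RL01] Y.-F. Ren and H.-Y. Liang, *On the best constant in Marcinkiewicz–Zygmund inequality*, Statist. Probab. Lett. 53 (2001), 227–233.

[SR13] G. J. Székely and M. L. Rizzo, *Energy statistics: a class of statistics based on distances*, J. Statist. Plann. Inference 143 (2013), 1249–1272.

[Sza76] S. J. Szarek, *On the best constants in the Khinchin inequality*, Studia Math. 58 (1976), 197–208.

[TT26] C. Tang and T. Tkocz, *Szarek and Ball made simple*, arXiv:2610.28384.

[Wat59] G. N. Watson, *A note on gamma functions*, Edinburgh Math. Notes 42 (1959), 7–9.

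[Xie26] X. Xie, *Stability of Szarek's inequality with best constant*, arXiv:2610.07526.
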